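\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}

\title{The Realization Problem for Exponent Profiles\\ of Oscillatory Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The exponent \(e_k(A)\) of an oscillatory matrix \(A\) of order \(n\) is the
first power at which all its \(k\)-minors are positive. We study which
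vectors occur as profiles \((e_1(A),\ldots,e_{n-1}(A))\).

We first prove an exact max--min formula for \(e_k(A)\). It involves no
powers of \(A\), only the ranks of corner blocks of \(A\) and \(A^{-1}\).
The formula yields an explicit family of functions on \([0,1]\), independent
of \(n\), which describes the set of all profiles with error \(O(\sqrt n)\)
in each coordinate.

We then show that deciding whether a vector is a profile is NP-complete.
For every \(\varepsilon>0\), it is NP-hard even to distinguish profiles from
vectors at distance greater than \(n^{1-\varepsilon}\) from all profiles,
whereas for distance \(\varepsilon n\) this can be done in polynomial time.
There is also an unconditional obstruction. For an absolute constant
\(c>0\) and \(2\le s\le cn\), consider the vectors which satisfy every valid
restriction on \(s\) coordinates. Their largest distance from the set of
profiles is
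\[
 \Theta(n/s).
\]
Thus any characterization must contain conditions that involve a positive
proportion of all minor orders at once. Each of these results also holds for
symmetric oscillatory matrices.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

All matrices in this paper are real and square, of order \(n\ge2\). We use
the abbreviations TN for \emph{totally nonnegative} (no minor is negative)
and TP for \emph{totally positive} (all minors are positive). The
\emph{oscillatory} matrices are the TN matrices that have a TP power.
Gantmacher and Krein \cite{GantmacherKrein} introduced them and showed that
the power \(n-1\) always suffices; see also \cite{FallatJohnson}.

The first TP power is known as the exponent. The matrices of exponent
\(n-1\) were described by Fallat and Liu \cite{FallatLiu}, who also computed
when each corner minor becomes positive for a \emph{basic} oscillatory
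matrix, that is, one with a single upper and a single lower bidiagonal factor
at each position. Zarai and Margaliot \cite{ZaraiMargaliot} treated further
factor patterns and asked for an explicit expression in general. Alseidi and
Garloff \cite{AlseidiGarloff} considered the first power \(e_k(A)\) at which
the minors of one order \(k\) are all positive.

Xie \cite{Xie} began the study of the whole profile \((e_k(A))_k\). That
paper reduces the profile to two permutations, proves sharp inequalities
between pairs of coordinates, and asks whether restrictions on two
coordinates account for all compatibility conditions. It shows that three
particular families of such inequalities do not suffice, by finding a further
implication between two orders. For basic matrices a complete answer was
given in \cite{XieSparse}: their profiles are the positive integer vectors
with
\[
 f_k\le\max\{k,n-k\},\qquad f_k+f_{n-k}\ge n,\qquad |f_{k+1}-f_k|\le1.
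\]
For general matrices, the only characterization known to us is the
enumeration of all pairs of factor sequences in \cite[Theorem~7.7]{Xie}.

We determine how far the general profiles can be characterized.
Theorem~\ref{thm:formula} is an exact formula for the profile of every
oscillatory matrix, and Theorem~\ref{thm:shapes} describes the set of
profiles up to \(O(\sqrt n)\). An exact description like the one for basic
matrices does not exist. Conditions on \(10^{-5}n\) coordinates at a time
are insufficient, whatever their form (Theorem~\ref{thm:local}), and
recognizing profiles is NP-complete (Theorem~\ref{thm:hard}).

Our starting point is the rank criterion of \cite{Xie}, which is an instance
of the min-plus description of the Demazure product
\cite{Tiskin,Pflueger}. Defant \cite{Defant} used that description to study
scaling limits of a different kind. The exchange arguments in
Section~\ref{sec:formula} are of a standard type for Monge arrays
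\cite{BurkardKlinzRudolf}. In particular, convexity in the number of steps
is known from work on shortest paths with a prescribed number of links
\cite{AggarwalSchieberTokuyama}. The inner minimum in our formula is
modelled on the dynamic flows of Ford and Fulkerson \cite{FordFulkerson}.

\section{Preliminaries}
\label{sec:preliminaries}

We write \([n]=\{1,\ldots,n\}\), \(\nu=\lfloor n/2\rfloor\) and
\(x_+=\max\{x,0\}\). Distances between vectors are measured in the maximum
norm.

\begin{definition}
For an oscillatory matrix \(A\), let \(e_k(A)\) be the least \(m\ge1\) such
that all \(k\)-minors of \(A^m\) are positive. Since \(e_n(A)=1\), we omit
this coordinate and call \((e_1(A),\ldots,e_{n-1}(A))\) the profile of \(A\).
The set of profiles of oscillatory matrices of order \(n\) is denoted by
\(\Pn\), and the set of profiles of the symmetric ones by \(\Sn\).
\end{definition}

\begin{definition}[Cuts and walks]
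The elements of \([n]\) are \emph{sites}, and the integers \(0,\ldots,n\) are
\emph{cuts}. The sites between two cuts \(p\le q\) form the interval
\((p,q]\). For a permutation \(\sigma\) of \([n]\) and any cuts \(p,q\), put
\[
 d(p,q)=\#\{i>p:\sigma_i\le q\},\qquad r(p)=d(p,p).
\]
We call \(r(p)\) the \emph{width} of the cut, and we call \(\sigma\)
\emph{complete} if \(r(p)\ge1\) for \(0<p<n\). A \emph{walk} with \(m\) steps
is a sequence of cuts \(x_0,\ldots,x_m\). Its \emph{weight} is
\(\sum_a d(x_{a-1},x_a)\). It is \emph{monotone} if it is nondecreasing or
nonincreasing.
\end{definition}

The link with matrices is the following result of Xie.

\begin{theorem}[{\cite[Lemmas~5.1 and~5.5, Theorems~7.3, 7.6 and~7.7]{Xie}}]
\label{thm:xie}
For every complete permutation \(\sigma\) there is a vector
\(t(\sigma)=(t_1,\ldots,t_{n-1})\), with entries in \([n-1]\) and
\(|t_{k+1}-t_k|\le1\), such that for all \(m\ge1\)
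\[
 t_k\le m\quad\Longleftrightarrow\quad
 \text{every \(m\)-step walk from \(n-k\) to \(k\) has weight at least \(k\).}
\]
With \(\sigma,\tau\) ranging over the complete permutations and maxima taken
coordinatewise,
\[
 \Pn=\{\max(t(\sigma),t(\tau))\},\qquad \Sn=\{t(\sigma)\}.
\]
\end{theorem}

In \cite{Xie} this is stated for sequences \(Q\) of bidiagonal factor
positions. Every permutation arises from such a sequence, and \(r(p)\ge1\)
exactly when \(p\) occurs in it. The vectors \(t(\sigma)\) and \(t(\tau)\)
are the first positivity times of the upper-right and lower-left corner
minors. They coincide for a symmetric matrix. Conversely, if \(U\) is the
product of the matrices \(I+E_{q,q+1}\) along \(Q\), then \(U^TU\) has
profile \(t(\sigma)\). This gives the description of \(\Sn\).

Counting the \(i\in(p,p']\) with \(\sigma_i\in(q,q']\) gives the Monge
inequality
\begin{equation}
\label{eq:monge}
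 d(p,q)+d(p',q')\le d(p,q')+d(p',q)\qquad(p\le p',\ q\le q').
\end{equation}
Define the \emph{cost} of a step from \(p\) to \(q\) by
\[
 c(p,q)=d(p,q)-(q-p)_+=
 \begin{cases}
  \#\{i>p:\sigma_i\le q\},&p\ge q,\\
  \#\{i\le p:\sigma_i>q\},&p\le q.
 \end{cases}
\]
It counts the arcs \(i\to\sigma_i\) that pass over the whole step in the
direction of the step. Extending a step at either end therefore cannot
increase its cost. The cost of a walk is the sum of the costs of its steps.

\section{A max--min formula for the profile}
\label{sec:formula}

Fix a complete permutation \(\sigma\).

\begin{definition}[Delays]
A \emph{packing} from \(p\) to \(q\) is a possibly empty set of nonstationary
steps which lie between \(p\) and \(q\), are directed from \(p\) towards
\(q\), and cover disjoint intervals of sites. For an integer \(j\ge0\), the
\emph{delay} \(W_j(p,q)\) is the maximum of \(\sum(j-c(x,x'))\) over all
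packings, where the sum runs over the steps \((x,x')\) of the packing.
\end{definition}

\begin{lemma}
\label{lem:delays}
The delays have the following properties.
\begin{enumerate}
\item[(i)] \(W_j(p,q)\) is nonnegative, convex in \(j\), and zero at \(j=0\).
In particular, \(W_j(p,q)/j\) is nondecreasing in \(j\).
\item[(ii)] If \(x\) lies between \(p\) and \(q\), then
\(0\le W_j(p,q)-W_j(p,x)-W_j(x,q)\le j\).
\item[(iii)] If \(p\le q\) and all cuts in \([p,q]\) have width at least
\(j\), then \(W_j(p,q)+W_j(q,p)\le q-p\).
\end{enumerate}
\end{lemma}

\begin{proof}
A delay is a maximum of affine functions of \(j\), one of which is zero, and
costs are nonnegative. This proves (i). For (ii), packings of the two parts
can be combined. Conversely, a packing splits into two after deleting at most
one step, and that step contributes at most \(j\).

For (iii), let \(p\le x<x'\le q\). Then
\begin{align*}
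 j-c(x,x')&\le r(x')-c(x,x')\le\#\{i\in(x,x']:\sigma_i>i\},\\
 j-c(x',x)&\le r(x)-c(x',x)\le\#\{i\in(x,x']:\sigma_i<i\}.
\end{align*}
Sum these over an optimal packing in each direction. No site is counted
twice.
\end{proof}

\begin{lemma}
\label{lem:one-turn}
Among the \(m\)-step walks of least weight between two given cuts, there is
one that is a concatenation of two monotone walks.
\end{lemma}

\begin{proof}
Choose a walk of least weight with the largest sum of entries. If it is not
of the stated form, it has three nonstationary steps of alternating
directions. The maximal strictly monotone run containing the middle one has
as its ends two interior entries \(u\ne v\), each of which is a weak local
extremum. Form one new walk by deleting \(u\) and repeating \(v\), and another
by deleting \(v\) and repeating \(u\). If \(x\in\{u,v\}\) is preceded by \(p\)
and followed by \(q\), then \eqref{eq:monge} gives
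\[
 d(p,q)+d(x,x)-d(p,x)-d(x,q)\le0.
\]
The sum of these two quantities is the sum of the two changes in weight.
Hence both new walks have least weight. One of them has a larger sum of
entries, which is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:convex}
Let \(g(m)\) be the least cost of a monotone \(m\)-step walk from \(p\) to
\(q\) for \(m\ge1\), and put \(g(0)=0\). Let \(\rho\) be the least width of a
cut between \(p\) and \(q\), ends included. Then \(g\) is convex, its
increments lie in \(\{0,\ldots,\rho\}\), and
\[
 \max_{m\ge0}\,(jm-g(m))=W_j(p,q)\qquad(0\le j\le\rho).
\]
\end{lemma}

\begin{proof}
Assume \(p\le q\); in the other case reverse all inequalities between cuts.
Each step of a monotone walk costs at least \(c(p,q)=g(1)\), so
\(g(2)\ge2g(1)\). For \(m\ge2\), take optimal walks \(x_0,\ldots,x_{m-1}\) and
\(y_0,\ldots,y_{m+1}\). Let \(a\ge1\) be least with \(x_a\ge y_{a+1}\); it
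exists because \(x_{m-1}=q\). Then \(x_{a-1}\le y_a\le y_{a+1}\le x_a\), so
\[
 x_0,\ldots,x_{a-1},y_{a+1},\ldots,y_{m+1}
 \qquad\text{and}\qquad
 y_0,\ldots,y_a,x_a,\ldots,x_{m-1}
\]
are monotone \(m\)-step walks. On monotone walks from \(p\) to \(q\), weight
and cost differ by a constant. Thus \eqref{eq:monge} gives
\(2g(m)\le g(m-1)+g(m+1)\). Waiting at a cut of width \(\rho\) shows that
\(g(m)-\rho m\) is bounded above, so no increment exceeds \(\rho\).

Let \(j\le\rho\). Deleting the stationary steps of a monotone walk leaves a
packing and does not decrease \(\sum(j-c)\). Conversely, the steps of a
nonempty packing can be extended to form a monotone walk from \(p\) to \(q\)
without decreasing this sum. The empty packing corresponds to \(m=0\).
\end{proof}

For \(0<k,y<n\), let \(\rho(k,y)\) be the least width of a cut in the
smallest closed interval containing \(k\), \(n-k\) and \(y\). Put
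\begin{align*}
 h(k,y)&=\min\{k,n-k,y,n-y\},\\
 N_j(k,y)&=h(k,y)+W_j(n-k,y)+W_j(y,k).
\end{align*}

\begin{theorem}
\label{thm:formula}
For every complete permutation \(\sigma\) and \(1\le k<n\),
\begin{equation}
\label{eq:formula}
 t_k(\sigma)=\max_{0<y<n}\ \min_{1\le j\le\rho(k,y)}
 \left\lceil\frac{N_j(k,y)}{j}\right\rceil .
\end{equation}
\end{theorem}

\begin{proof}
Consider a walk that goes monotonically from \(n-k\) to \(y\) and then
monotonically to \(k\). Its weight exceeds its cost by
\[
 (y-n+k)_++(k-y)_+=k-h(k,y).
\]
Let \(g_1,g_2\) be the functions of Lemma~\ref{lem:convex} for the two legs,
and put
\[
 \Gamma_y(m)=\min_{m_1+m_2=m}\bigl(g_1(m_1)+g_2(m_2)\bigr).
\]
For \(m\ge1\), some \(m\)-step walk from \(n-k\) to \(k\) has weight at most
\(\Gamma_y(m)+k-h(k,y)\). This is clear if the minimum is attained with
\(m_1,m_2\ge1\). If \(m_1=0\) or \(m_2=0\), move the end \(y\) of the other
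leg to \(n-k\) or to \(k\), respectively, and use
\[
 d(n-k,x)\le d(y,x)+(y-n+k)_+,\qquad d(x,k)\le d(x,y)+(k-y)_+ .
\]
By Lemma~\ref{lem:one-turn} and Theorem~\ref{thm:xie}, it follows that
\(t_k\le m\) if and only if \(\Gamma_y(m)\ge h(k,y)\) for all \(y\). The cuts
\(y=0,n\) impose no condition, since \(h=0\) there.

The increments of \(\Gamma_y\) are obtained by merging those of \(g_1\) and
\(g_2\) in increasing order. So \(\Gamma_y\) is convex, and its increments lie
in \(\{0,\ldots,\rho(k,y)\}\). It is the maximum of its supporting lines with
these slopes. Lemma~\ref{lem:convex} identifies the lines:
\[
 \Gamma_y(m)=\max_{0\le j\le\rho(k,y)}\bigl(jm-W_j(n-k,y)-W_j(y,k)\bigr).
\]
For \(0<y<n\) we have \(h(k,y)\ge1\). Hence \(\Gamma_y(m)\ge h(k,y)\) exactly
when \(jm\ge N_j(k,y)\) for some \(j\) with \(1\le j\le\rho(k,y)\).
\end{proof}

We call \(y\) a \emph{turning point}, the indices \(j\le\rho(k,y)\)
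\emph{admissible}, and the inner minimum in \eqref{eq:formula} the
\emph{value} of \(y\).

\begin{example}
For \(\sigma=(2,4,5,6,3,7,1)\), the cuts \(1,\ldots,6\) have widths
\(1,1,2,2,1,1\). At order \(k=4\), the turning points \(3\) and \(4\) have
value \(2\). The turning point \(2\) has value \(2+W_1(2,4)=3\), and
\(t_4=3\). Thus cuts outside the interval between \(k\) and \(n-k\) are
needed.
\end{example}

\begin{remark}
The costs can be read directly from an oscillatory matrix \(A\). Let
\(\sigma\) be the permutation for its upper-right corners. By
\cite[Theorems~3.3 and~7.3]{Xie}, the componentwise largest column set of a
nonzero minor on the rows \([q]\) is \(\{i:\sigma_i\le q\}\). Hence
\(d(p,q)=\rank A[[q],(p,n]]\). The nullity theorem \cite{FiedlerMarkham} then
gives
\[
 c(p,q)=
 \begin{cases}
 \rank A[[q],(p,n]],&p\ge q,\\
 \rank A^{-1}[[p],(q,n]],&p\le q.
 \end{cases}
\]
So \(e_k(A)\) is the larger of the two numbers \eqref{eq:formula} formed from
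\(A\) and from \(A^T\).
\end{remark}

For admissible \(j\), Lemma~\ref{lem:delays}(iii) gives
\begin{equation}
\label{eq:N-bound}
 h(k,y)\le N_j(k,y)\le n-h(k,y).
\end{equation}
If also \(k\le\nu\), then \(N_j(k,k)=N_j(k,n-k)=k+W_j(n-k,k)\), and parts (ii)
and (iii) give
\begin{equation}
\label{eq:N-compare}
 N_j(k,y)\le
 \begin{cases}
 N_j(k,k),&k\le y\le n-k,\\
 N_j(k,k)+j,&\text{otherwise.}
 \end{cases}
\end{equation}

The next lemma says that when the profile rises as the order moves away from
the middle, the delays on a single side account for the whole rise.

\begin{lemma}
\label{lem:rise}
Let \(k\le\nu\). There is an integer \(\mu\) with \(1\le\mu\le\rho(k,k)\) and
\(t_k<(n-k)/\mu+2\) for which at least one of the following holds:
\begin{align}
 t_k-t_x&\le W_\mu(x,k)/\mu+3&&\text{for all }x\in[k,\nu],\label{eq:left}\\
 t_k-t_x&\le W_\mu(n-k,n-x)/\mu+3&&\text{for all }x\in[k,\nu].\label{eq:right}
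\end{align}
\end{lemma}

\begin{proof}
Let \(y\) attain the maximum in \eqref{eq:formula}, and put
\(\mu=\rho(k,y)\). If \(\mu=\rho(k,k)\), replace \(y\) by \(k\) when
\([k,\nu]\) contains a cut of width \(\mu\), and by \(n-k\) otherwise. By
\eqref{eq:N-compare}, we still have
\[
 N_j(k,y)>j(t_k-2)\quad\text{and}\quad N_j(k,k)>j(t_k-2)
 \qquad(1\le j\le\mu).
\]
With \eqref{eq:N-bound}, this gives the bound on \(t_k\).

Now either \(y\le k\) and \([y,\nu]\) contains a cut of width \(\mu\), or
\(y\ge n-k\) and \([n-\nu,y]\) contains one. In both cases \(\rho(x,y)=\mu\)
for every \(x\in[k,\nu]\). Hence \(N_j(x,y)\le jt_x\) for some \(j\le\mu\).
If \(y\le k\), Lemma~\ref{lem:delays}(ii) gives
\[
 j(t_k-2)<N_j(k,y)\le N_j(x,y)+W_j(n-k,n-x)+j.
\]
Dividing by \(j\) and using Lemma~\ref{lem:delays}(i) proves
\eqref{eq:right}. If \(y\ge n-k\), the same inequality holds with
\(W_j(x,k)\) in place of \(W_j(n-k,n-x)\), which proves \eqref{eq:left}.
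\end{proof}

\section{Nested cycles and limit shapes}
\label{sec:shapes}

We first introduce permutations whose delays can be prescribed.

\begin{definition}[Nested permutations]
Choose \emph{end sites}
\[
 1=l_1<\cdots<l_J\le\nu,\qquad n-\nu<u_J<\cdots<u_1=n.
\]
Give some of the other sites an \emph{ascending} or a \emph{descending} label
in \([J]\), using the label \(a\) only between \(l_a\) and \(u_a\). The
associated \emph{nested permutation} has \(J\) nontrivial cycles. Cycle \(a\)
increases from \(l_a\) to \(u_a\) through the sites with ascending label
\(a\), and then decreases to \(l_a\) through the sites with descending label
\(a\).
\end{definition}

A nested permutation has \(r(p)=\#\{a:l_a\le p<u_a\}\), so it is complete. On
an interval of labelled sites the width is a constant \(r\). Such an interval
is a \emph{descending column} if its labels are descending and are
\(i,i+1,\ldots,r\) for some \(i\), each occurring once, in any order.
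Ascending columns are defined in the same way.

\begin{lemma}
\label{lem:columns}
Let \(\sigma\) be nested and \(l_j\le p\le q<u_j\). Then \(W_j(q,p)\) is at
most the number of descending labels not exceeding \(j\) in \((p,q]\).
Equality holds if these labels lie in disjoint descending columns contained in
\((p,q]\). The same statements hold for \(W_j(p,q)\) and ascending labels.
\end{lemma}

\begin{proof}
Consider a descending step within \([p,q]\). For \(a\le j\), an arc of cycle
\(a\) passes over it unless the step covers a descending label \(a\). So
\(j-c\) is at most the number of descending labels not exceeding \(j\) that
the step covers. This proves the upper bound. A step that covers exactly one
column, with labels \(i,\ldots,r\), has cost \(i-1\), and \(j\le r\). The
columns with \(i\le j\) therefore form a packing that attains the bound. The
ascending case is identical.
\end{proof}

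\begin{definition}[Shapes]
A \emph{density system} consists of finitely many closed intervals
\[
 H_1=[0,1],\qquad (0,1)\supset H_2\supseteq\cdots\supseteq H_J\ni\tfrac12,
\]
and measurable functions \(\alpha_j,\beta_j\ge0\) on \([0,1]\), vanishing
outside \(H_j\), such that
\[
 \alpha_{j-1}\le\alpha_j\ \text{ and }\ \beta_{j-1}\le\beta_j
 \ \text{ on }H_j\quad(2\le j\le J),
 \qquad \sum_{j=1}^J(\alpha_j+\beta_j)\le1
\]
almost everywhere. For \(p\le q\), put
\[
 V_j(q,p)=\int_p^q(\alpha_1+\cdots+\alpha_j),\qquad
 V_j(p,q)=\int_p^q(\beta_1+\cdots+\beta_j).
\]
The \emph{shape} of the system is the function
\begin{equation}
\label{eq:shape}
 \Phi(x)=\sup_{0\le y\le1}\ \min_{j:\ x,\,1-x,\,y\in H_j}
 \frac{\min\{x,1-x,y,1-y\}+V_j(1-x,y)+V_j(y,x)}{j}.
\end{equation}
\end{definition}

\begin{theorem}
\label{thm:shapes}
There is an absolute constant \(C\) with the following property. For every
\(n\), the sets \(\Sn\) and \(\Pn\) are within Hausdorff distance
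\(C\sqrt n\) of
\[
 \bigl\{\bigl(n\Phi(k/n)\bigr)_{1\le k<n}\bigr\}
 \qquad\text{and}\qquad
 \bigl\{\bigl(n\max\{\Phi(k/n),\Psi(k/n)\}\bigr)_{1\le k<n}\bigr\},
\]
respectively, where \(\Phi\) and \(\Psi\) range over all shapes.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:xie} it suffices to treat \(\Sn\). We may assume
\(n\ge4\). Put \(s=\lfloor\sqrt n\rfloor\). All implied constants are
absolute.

Dilate each density system to \([0,n]\), and let \(\widetilde N_j(k,y)\) be
the dilated numerator in \eqref{eq:shape}. It is defined for all
\(y\in[0,n]\) and lies in \([0,n]\). Since \(\sum(\alpha_j+\beta_j)\le1\), it
is \(1\)-Lipschitz in \(y\), constant between \(k\) and \(n-k\), and largest
there. If the index \(s\) is available in a minimum in \eqref{eq:formula} or
\eqref{eq:shape}, its term is at most \(n/s+1\). Discarding all indices
\(j>s\) therefore changes either formula by \(O(s)\). We do so, and in
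particular consider only systems with \(J\le s\).

For a complete \(\sigma\), let \(H_j^\sigma\) be the largest interval with
integer ends that contains \(n/2\) and in which all cuts have width at least
\(j\), if there is one. Then \(j\) is admissible for \((k,y)\) exactly when
\(k,n-k,y\in H_j^\sigma\). Say that \(\sigma\) \emph{matches} a system if
\begin{enumerate}
\item[(a)] \(J\) is the largest \(j\le s\) for which \(H_j^\sigma\) exists,
and for \(j\le J\) the corresponding ends of \(H_j^\sigma\) and \(H_j\) differ
by \(O(s)\);
\item[(b)] \(W_j(p,q)=V_j(p,q)+O(js)\) for \(j\le J\) and all cuts
\(p,q\in H_j^\sigma\).
\end{enumerate}

We claim that a match implies \(t_k(\sigma)=n\Phi(k/n)+O(s)\). By (b), we may
replace \(N_j\) by \(\widetilde N_j\) in \eqref{eq:formula} and drop the
ceiling. The two formulas then differ only in their intervals and in the
range of \(y\). Take a turning point \(y\) in either formula, and let \(\rho\)
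be its largest available index. If \(\rho=J\), put \(z=y\). Otherwise choose
\(z\in\{k,n-k,y\}\) outside the interval of index \(\rho+1\). In both cases
\(\widetilde N_j(k,z)\ge\widetilde N_j(k,y)\) for all \(j\). By (a), the other
formula has a turning point \(y'=z+O(s)\) at which no index above \(\rho\) is
available. Near the boundary this uses \(0,n\notin H_2\) and
\(1,n-1\notin H_2^\sigma\). The value of \(y'\) is at least that of \(y\)
minus \(O(s)\), and the claim follows.

Given \(\sigma\), we construct a matching system. Define \(J\) by (a), and put
\(H_j=H_j^\sigma\) for \(2\le j\le J\). Divide \([1,n-1]\) at \(O(s)\) cuts,
including the ends of these intervals, into segments of length at most \(s\).
On a segment \([p,q]\subseteq H_j\), put
\[
 \alpha_j=\frac{W_j(q,p)-W_{j-1}(q,p)}{q-p},\qquad
 \beta_j=\frac{W_j(p,q)-W_{j-1}(p,q)}{q-p},
\]
and let both functions vanish elsewhere. By parts (i) and (iii) of
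Lemma~\ref{lem:delays}, this is a density system. We have \(V_j=W_j\) on each
whole segment in \(H_j\), and both are at most \(s\) on part of such a
segment. Part (ii) of that lemma now gives (b).

Conversely, given a system, write \(H_j=[\xi_j,n-\zeta_j]\) and put
\[
 l_j=\min\{\lceil\xi_j\rceil,\nu-J\}+j,\qquad
 u_j=n+1-j-\min\{\lceil\zeta_j\rceil,\nu-J\}.
\]
A nested permutation with these end sites has \(H_j^\sigma=[l_j,u_j-1]\), so
it satisfies (a). Leave the sites in \((\nu-J,n-\nu+J]\) unlabelled. Divide
the remaining sites, other than the end sites, into \(O(s)\) intervals
\((p,q]\) of length at most \(s\). If such an interval has width \(r\), then
\([p,q]\subseteq H_r\) by the choice of \(l_r\) and \(u_r\). Hence the
integers
\[
 a_j=\Bigl\lfloor\int_p^q\alpha_j\Bigr\rfloor,\qquad
 b_j=\Bigl\lfloor\int_p^q\beta_j\Bigr\rfloor\qquad(1\le j\le r)
\]
are nondecreasing in \(j\), and their total is at most \(q-p\). Put
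\(a_0=b_0=0\). For each \(i\le r\), place in \((p,q]\) exactly
\(a_i-a_{i-1}\) descending and \(b_i-b_{i-1}\) ascending columns with labels
\(i,\ldots,r\). Lemma~\ref{lem:columns} gives
\[
 W_j(q,p)=a_1+\cdots+a_j=V_j(q,p)+O(j)\qquad(j\le r),
\]
and likewise in the other direction. Only \(O(s)\) sites lie outside these
intervals, so (b) again follows from Lemma~\ref{lem:delays}.
\end{proof}

\section{Partition problems inside a profile}
\label{sec:partition}

We now construct vectors whose realization requires a partition of given
items into two classes of limited load. Each item appears as a steep rise of
the vector near the middle order. By Lemma~\ref{lem:rise}, the rise is
produced by one permutation on one side, and convexity then forces delays at
all smaller indices. The remaining coordinates limit the total of these
delays. For general matrices the two classes correspond to the two
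permutations. For symmetric matrices they correspond to the two sides.

\subsection{Items and central orders}

Fix integers \(b\ge2\) and \(\delta\ge0\), and put
\[
 J=b+1,\qquad \eta=2\delta+4,\qquad G=J^2\eta.
\]
We use words made of letters from \([J]\) and blanks. Let \(|z|_j\) be the
number of letters not exceeding \(j\) in \(z\). For \(1\le a\le b\), put
\(C_a=(J,J-1,\ldots,a)\).

The \emph{items} are nonempty words \(F_1,\ldots,F_M\), each a concatenation
of words \(C_a\) in order of nondecreasing length. The \emph{loads} of a set
\(U\subseteq[M]\) are
\[
 \lambda_j(U)=\sum_{i\in U}|F_i|_j\qquad(1\le j<b).
\]
Let \(z_U\) be the concatenation of \(M\) blocks, where block \(i\) has length
\(2|F_i|_b\). For \(i\in U\), this block is \(F_i\) followed by blanks. For
\(i\notin U\), it consists of \(|F_i|_b\) copies of \(C_b=(J,b)\). All words
\(z_U\) have the same length \(L\), and
\[
 |z_U|_b=L/2,\qquad |z_U|_j=\lambda_j(U)\quad(j<b).
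\]

Let \(n\) be any integer for which
\begin{equation}
\label{eq:T}
 T:=\left\lfloor\frac{n}{2b+1}\right\rfloor\ge4(L+G).
\end{equation}
Since \(\nu\ge bT+(T-1)/2\) and \(n-\nu\le JT-T/2+J\), we have
\begin{equation}
\label{eq:room}
 \nu-L\ge bT+L+G,\qquad n-\nu+L\le JT-G.
\end{equation}

For \(k\le\nu\), let \(z_U[k]\) be the prefix of \(z_U\) of length
\(\min\{\nu-k,L\}\). In such a prefix, each letter occurs at least as often as
every smaller letter, so \(|z_U[k]|_j/j\) is nondecreasing in \(j\). Put
\[
 \phi_U(k)=|z_U[k]|_b,\qquad \phi=\phi_{[M]},\qquad
 \psi(k)=T+\lceil\phi(k)/b\rceil .
\]
Say that the order \(k\) \emph{belongs to item \(i\)} if position \(\nu-k\) of
the word lies in block \(i\). No two letters \(J\) are adjacent in \(F_i\), so
the first \(\ell\le|F_i|\) letters of \(F_i\) include at least
\(\lfloor\ell/2\rfloor\) letters not exceeding \(b\). Consequently,
\begin{equation}
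\label{eq:domination}
 \phi_U(k)\le\phi(k),\quad
 \text{with equality unless \(k\) belongs to an item outside \(U\).}
\end{equation}
Let \(k_i\) be the order for which position \(\nu-k_i\) of \(z_{[M]}\) holds
the last letter of \(F_i\).

\begin{lemma}
\label{lem:items}
Let \(\sigma\) be any complete permutation with \(t_k\le\psi(k)+\delta\) for
\(\nu-L\le k\le\nu\). Then all cuts in \([\nu-L,n-\nu+L]\) have width at
least \(J\). If moreover \(t_{k_i}\ge\psi(k_i)-\delta\) for all \(i\in U\),
then \(U\) has a partition \(U'\sqcup U''\) such that, for all \(j<b\),
\[
 \lambda_j(U')\le W_j(\nu,\nu-L)+|U'|G,\qquad
 \lambda_j(U'')\le W_j(n-\nu+L,n-\nu)+|U''|G.
\]
\end{lemma}

\begin{proof}
If one of these cuts had width at most \(b\), then \eqref{eq:formula} with
\(y=k=\nu-L\) would give
\[
 t_k\ge k/b\ge T+(L+G)/b>\psi(k)+\delta .
\]
This proves the first assertion.

Let \(i\in U\), and apply Lemma~\ref{lem:rise} at \(k=k_i\). We have
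\(\mu\le b\), since otherwise \eqref{eq:room} would give
\(t_k<T-G/J+2<T-\delta\). Put \(i\) in \(U'\) if \eqref{eq:left} holds, and in
\(U''\) otherwise.

Fix \(j<b\). The words \(C_a\) with \(a\le j\) form a suffix of \(F_i\). Let
\(q\) be their number and \(\ell\) their total length, and put \(x=k+\ell\).
Then
\[
 \phi(k)-\phi(x)=\ell-q,\qquad |F_i|_j=\ell-(J-j)q.
\]
Write \(X_a=W_a(x,k)\) if \(i\in U'\), and \(X_a=W_a(n-k,n-x)\) if
\(i\in U''\). By Lemmas~\ref{lem:delays}(i) and~\ref{lem:rise},
\[
 X_b/b\ge X_\mu/\mu\ge t_k-t_x-3\ge(\ell-q)/b-\eta .
\]
Also \(X_J\le\ell\) by Lemma~\ref{lem:delays}(iii). Convexity in the index now
gives
\[
 X_j\ge(J-j)X_b-(J-j-1)X_J\ge\ell-(J-j)(q+b\eta)\ge|F_i|_j-G.
\]
The intervals of sites used for different items are disjoint. Summing and
applying Lemma~\ref{lem:delays}(ii) completes the proof.
\end{proof}

\subsection{General matrices}

Choose integer \emph{capacities} \(w_1,\ldots,w_{b-1}\ge0\), and put
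\(w_b=L/2\). Define a vector \(f\) by setting, for \(1\le k\le\nu\),
\[
 f_k=
 \begin{cases}
  \displaystyle\min_{1\le j\le\min\{k,b\}}
  \left\lceil\frac{k+w_j}{j}\right\rceil,&k\le bT,\\[8pt]
  \psi(k),&k>bT,
 \end{cases}
 \qquad
 f_{n-k}=\left\lceil\frac{\min\{k,bT\}}{b}\right\rceil .
\]
When \(n\) is even, both definitions give \(f_\nu=T\).

\begin{lemma}
\label{lem:general}
The vector \(f\) has the following properties.
\begin{enumerate}
\item[(i)] If \(\lambda_j(U)=w_j\) for all \(j<b\), there is a complete
permutation \(\sigma_U\) with \(t(\sigma_U)\le f\), and equality holds at
every order that does not belong to an item outside \(U\).
\item[(ii)] If \(\dist(f,\Pn)\le\delta\), then \([M]\) has a partition into
two sets whose loads satisfy \(\lambda_j\le w_j+(M+1)G\) for all \(j<b\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(\sigma_U\) be the nested permutation with
\[
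 l_a=a\quad(a\le b),\qquad l_J=bT+1,\qquad u_a=n+1-a\quad(a\le J),
\]
whose only labels are the letters of \(z_U\), written as descending labels on
the sites \(n-\nu+1,\ldots,n-\nu+L\). Every nonempty prefix of a word \(C_a\)
becomes a column. By Lemma~\ref{lem:columns}, all ascending delays in
\eqref{eq:formula} vanish.

Let \(k\le\nu\) and \(k^*\in\{k,n-k\}\). Put \(v_j=|z_U[k]|_j\) if
\(k^*=k\), and \(v_j=0\) otherwise. Write \(h=h(k^*,y)\). If
\(\min\{k,y\}\le bT\), then \(\rho(k^*,y)=\min\{h,b\}\), and
Lemma~\ref{lem:columns} gives \(N_j(k^*,y)\le h+v_j\), with equality for
\(y\le k\). The function
\[
 \theta(h)=\min_{1\le j\le\min\{h,b\}}\lceil(h+v_j)/j\rceil
\]
is nondecreasing. Indeed, if \(h<b\), the fraction that is new at \(h+1\) is
\(1+v_{h+1}/(h+1)\ge1+v_h/h\). So the largest value of these turning points is
\(\theta(\min\{k,bT\})\), attained at \(y=\min\{k,bT\}\).

For \(k\le bT\), this covers all turning points and gives
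\(t_{k^*}=f_{k^*}\). For \(k>bT\), it gives
\(\theta(bT)=T+\lceil v_b/b\rceil\), because the terms with \(j<b\) are at
least \(T+T/(b-1)\). The remaining turning points \(y>bT\) have value at most
\(T\). If \(h\ge J\), the index \(J\) is admissible and
\(N_J\le\nu+L\le JT\). If \(h<J\), then \(N_1\le J+L\le T\). Assertion (i) now
follows from \eqref{eq:domination}.

(ii) Let \(\max(t(\sigma),t(\tau))\) be within \(\delta\) of \(f\). Assign
each item \(i\) to one of the two permutations that attains the maximum at
\(k_i\). Consider either permutation, with its set of items \(U\), and put
\(X_a=W_a(n-\nu+L,\nu-L)\). Fix \(j<b\). Lemmas~\ref{lem:items}
and~\ref{lem:delays} give
\[
 \lambda_j(U)\le X_j+MG,\qquad X_j\le2L+1.
\]
Put \(m=X_j-X_{j-1}\) and \(x_0=jm-X_j\). Convexity gives \(X_a\ge am-x_0\)
for all \(a\ge0\), and \(0\le x_0\le(j-1)X_j\). The order \(x=x_0+b\)
therefore lies in \([b,bT]\). For every \(a\ge1\) we have
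\(N_a(x,x)\ge x+X_a\ge am\). Hence
\[
 m\le t_x\le f_x+\delta\le(x+w_j)/j+1+\delta .
\]
It follows that \(X_j=jm-x_0\le w_j+b+j(1+\delta)\le w_j+G\).
\end{proof}

\subsection{Symmetric matrices}

For a single permutation, the delays on the two sides must be limited
separately. We do this with further short rises, which force narrow cuts.
Assume that \(n\) is even and that
\begin{equation}
\label{eq:capacities}
 0=w_1\le w_2/2\le\cdots\le w_b/b .
\end{equation}
Put \(y_0=0\) and, for \(1\le j\le b\),
\[
 y_j=jT-w_j,\qquad \gamma_j(k)=\min\{G,(y_j-k)_+\}.
\]
Define a vector \(f'\) as follows. For \(k\le\nu\), put
\(f'_{n-k}=\min\{k,T\}\). For \(y_b<k\le\nu\), put \(f'_k=\psi(k)\). For
\(y_{j-1}<k\le y_j\), put
\begin{equation}
\label{eq:fprime}
 f'_k=\max\left\{T+\left\lceil\frac{w_{j-1}}{j-1}\right\rceil,\
 \min_{1\le i\le j}\left\lceil\frac{k+2w_i+2\gamma_i(k)}{i}\right\rceil
 \right\},
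\end{equation}
where the first entry is omitted if \(j=1\). By \eqref{eq:T}, we have
\(y_j-y_{j-1}\ge4G\) and
\begin{equation}
\label{eq:small-index}
 \frac{y_j-G}{i}\ge T+\frac{3(L+G)}{j}>T+\frac{L+G}{j}+1+\delta
 \qquad(1\le i<j\le b).
\end{equation}
Together with \eqref{eq:capacities}, this shows that
\begin{equation}
\label{eq:short-rise}
 f'_{y_j-\ell}=T+\lceil(w_j+\ell)/j\rceil\qquad(0\le\ell\le G).
\end{equation}

\begin{lemma}
\label{lem:symmetric}
The vector \(f'\) has the following properties.
\begin{enumerate}
\item[(i)] If \([M]=U\sqcup V\) and \(\lambda_j(U)=\lambda_j(V)=w_j\) for all
\(j<b\), then \(f'\in\Sn\).
\item[(ii)] If \(\dist(f',\Sn)\le\delta\), then \([M]\) has a partition into
two sets whose loads satisfy \(\lambda_j\le w_j+(M+2)G\) for all \(j<b\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take the nested permutation with \(l_{j+1}=y_j+1\) and \(u_{j+1}=n-y_j\)
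for \(0\le j\le b\), and with the following descending labels. Write \(z_U\)
on the sites \(\nu+1,\ldots,\nu+L\), and write \(z_V\) on the sites
\(\nu,\nu-1,\ldots,\nu-L+1\). For \(1\le j\le b\), give the label \(j\) to all
sites in \((y_j-G,y_j]\) and \((n-y_j,n-y_j+G]\). The widths are symmetric
about \(\nu\). They equal \(j\) on \((y_{j-1},y_j]\) and \(J\) on
\((y_b,\nu]\). In particular, each of the last-mentioned labelled sites is a
column by itself.

Let \(k\le\nu\). By \eqref{eq:N-compare}, it suffices to consider turning
points \(y\le k\) and their mirror images \(n-y\). For \(y\le k\), we have
\(\rho(k,y)=r(y)\), and Lemma~\ref{lem:columns} gives
\[
 N_j(k,y)=y+\#\{\text{labels not exceeding \(j\) in }(y,n-k]\}.
\]
The right side is nondecreasing in \(y\). So only \(y=k\) and the cuts
\(y_j<k\) matter. By \eqref{eq:small-index}, the value of \(y_j\) is
\(T+\lceil|z_U[k]|_j/j\rceil\), which is nondecreasing in \(j\). The same
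holds for the mirror images, with \(V\) in place of \(U\).

If \(k\le y_b\), the value of \(y=k\) is the second entry of
\eqref{eq:fprime}, so \(t_k=f'_k\). If \(k>y_b\), this value is at most \(T\),
since \(N_J(k,k)\le\nu+L\le JT\). Then \eqref{eq:domination} gives
\[
 t_k=T+\lceil\max\{\phi_U(k),\phi_V(k)\}/b\rceil=\psi(k).
\]

At order \(n-k\), a descending leg joins \(k\) to a smaller cut, or a larger
cut to \(n-k\). Hence every admissible numerator is at most \(k\), and
\(k\le JT\). If \(\rho(n-k,y)=j\le b\), then \(h=h(n-k,y)\le y_j\), and
\[
 N_j(n-k,y)\le h+(y_j-h)+w_j=jT.
\]
Thus \(t_{n-k}\le\min\{k,T\}\). Since \(y_1=T\), the turning point
\(\min\{k,T\}\) has width one and gives equality.

(ii) Let \(t(\sigma)\) be within \(\delta\) of \(f'\). By
Lemma~\ref{lem:items} with \(U=[M]\), it suffices to prove
\begin{equation}
\label{eq:both-sides}
 W_j(\nu,\nu-L)\le w_j+2G,\qquad W_j(\nu+L,\nu)\le w_j+2G\qquad(j<b).
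\end{equation}
Fix \(j<b\) and apply Lemma~\ref{lem:rise} at \(k=y_j-G\). Suppose that
\eqref{eq:right} holds; in the other case exchange the two sides. Taking
\(x=y_j\) and using \eqref{eq:short-rise}, we get
\[
 W_\mu(n-k,n-y_j)/\mu\ge G/j-\eta>G/(j+1).
\]
Let \(y\) be a cut of least width in \([n-y_j,n-k]\). Then \(\mu\le r(y)\), so
the left side is at most \(G/r(y)\) by Lemma~\ref{lem:delays}. Therefore
\(\mu\le r(y)\le j\).

It follows that \(\rho(k,k)\le j\) and \(\rho(\nu,y)\le j\). For both pairs
\(h\ge k\), so by \eqref{eq:small-index} the terms of index less than \(j\) in
\eqref{eq:formula} exceed both \(t_k\) and \(t_\nu\). Both minima are thus
attained at the index \(j\), and
\[
 k+W_j(n-k,k)\le jt_k,\qquad k+W_j(y,\nu)\le jt_\nu .
\]
Substituting \(k=jT-w_j-G\), \(f'_\nu=T\) and \eqref{eq:short-rise} gives
\[
 W_j(n-k,k)\le2w_j+2G+j(1+\delta),\qquad W_j(y,\nu)\le w_j+G+j\delta .
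\]
On the other hand, \eqref{eq:right} with \(x=\nu\) gives
\[
 W_j(n-k,\nu)\ge j(t_k-t_\nu-3)\ge w_j+G-j(2\delta+3).
\]
By Lemma~\ref{lem:delays}(ii),
\[
 W_j(\nu,k)\le W_j(n-k,k)-W_j(n-k,\nu)\le w_j+G+j(3\delta+4).
\]
Since \(k\le\nu-L\), \(y\ge\nu+L\) and \(j(3\delta+4)\le G\), these bounds on
\(W_j(\nu,k)\) and \(W_j(y,\nu)\) prove \eqref{eq:both-sides}.
\end{proof}

\section{Obstructions to an exact characterization}
\label{sec:obstructions}

\subsection{Conditions on few minor orders}

Call a vector \emph{\(s\)-consistent} if every \(s\) of its coordinates agree
with the corresponding coordinates of some profile. Equivalently, it
satisfies every restriction on \(s\) coordinates that is valid on \(\Pn\).

\begin{theorem}
\label{thm:local}
Let \(s\ge2\) and \(n\ge10^5s\). Then
\[
 \left\lfloor\frac{n}{10^5s}\right\rfloor
 \le\max\{\dist(f,\Pn):f\text{ is \(s\)-consistent}\}
 \le\left\lceil\frac ns\right\rceil .
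\]
In particular, some \(s\)-consistent vector is not a profile. The same holds
with \(\Sn\) in place of \(\Pn\) throughout.
\end{theorem}

\begin{proof}
Divide the orders into \(s\) intervals, each with at most
\(\lceil n/s\rceil\) elements. An \(s\)-consistent vector agrees with some
profile at a middle element of every interval. In both vectors, neighboring
coordinates differ by at most one. This proves the upper bound.

For the lower bound, use Section~\ref{sec:partition} with \(b=2\) and
\(\delta+1=\lfloor n/(10^5s)\rfloor\), so that \(G\le36(\delta+1)\). Take
\(M=3s\) items, each made of \(9G\) copies of \(C_1=(3,2,1)\), and put
\(w_1=9sG\). Then \(L=108sG\), and
\[
 4(L+G)\le436sG\le20000s(\delta+1)\le\lfloor n/5\rfloor .
\]
So \eqref{eq:T} holds. Let \(f\) be the vector of Lemma~\ref{lem:general}.

Given \(s\) orders, choose a set \(U\) of exactly \(s\) items containing every
item to which one of them belongs. Then \(\lambda_1(U)=w_1\), so
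\(t(\sigma_U)\in\Sn\) agrees with \(f\) at these orders. If
\(\dist(f,\Pn)\le\delta\), then Lemma~\ref{lem:general}(ii) would give
\[
 27sG=\lambda_1([M])\le2\bigl(9sG+(3s+1)G\bigr)=(24s+2)G,
\]
which is false. Hence \(\dist(f,\Sn)\ge\dist(f,\Pn)\ge\delta+1\).
\end{proof}

\subsection{Recognition of profiles}

Theorem~\ref{thm:local} leaves open a characterization by conditions on many
coordinates, such as inequalities between sums. The next theorem addresses
all conditions that can be checked efficiently.

\begin{theorem}
\label{thm:hard}
Deciding whether a given integer vector \((f_1,\ldots,f_{n-1})\) lies in
\(\Pn\) is NP-complete. For every fixed \(\varepsilon>0\), it is NP-hard to
distinguish between the cases
\[
 f\in\Pn\qquad\text{and}\qquad\dist(f,\Pn)>n^{1-\varepsilon}.
\]
Both statements also hold for \(\Sn\).
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:xie}, one or two permutations certify membership. The
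least weights of walks with fewer than \(n\) steps are computed in polynomial
time by dynamic programming. So both problems lie in NP.

We reduce from positive one-in-three satisfiability: given three-element
subsets of a finite set, decide whether some subset meets each of them in
exactly one element. This problem is NP-complete
\cite{Schaefer}, \cite[Problem~LO4]{GareyJohnson}. Add one common new element
to all the triples. Denote the resulting four-element sets by
\(B_2,\ldots,B_{b-1}\) and their union by \([M]\). A partition splits a set
\(B_a\) evenly exactly when one of its old elements lies in the class of the
new element and the other two do not. The instance is therefore solvable if
and only if some \(U\subseteq[M]\) satisfies
\begin{equation}
\label{eq:split}
 |U\cap B_a|=2\qquad(2\le a<b).
\end{equation}

Fix \(\delta\ge0\) and put \(\Lambda=(M+3)G\). Let \(F_i\) consist of
\(\Lambda\) copies of \(C_a\) for each \(a\) with \(i\in B_a\), in decreasing
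order of \(a\). Then
\begin{equation}
\label{eq:loads}
 \lambda_j(U)=\Lambda\sum_{a=2}^{j}(j-a+1)\,|U\cap B_a|,
 \qquad L=4\Lambda b(b-1).
\end{equation}
For \(j<b\), put
\[
 w_j=\tfrac12\lambda_j([M])=\Lambda j(j-1).
\]
Take \(n=4(2b+1)(L+G)\). Then \(n\) is even, and \eqref{eq:T} and
\eqref{eq:capacities} hold. Let \(f,f'\) be the vectors of
Section~\ref{sec:partition}.

Suppose that \(U\) satisfies \eqref{eq:split}, and let \(V\) be its
complement. Both sets have loads \(w_j\). By Lemma~\ref{lem:general}(i),
\(f=\max(t(\sigma_U),t(\sigma_V))\in\Pn\). By Lemma~\ref{lem:symmetric}(i),
\(f'\in\Sn\).

Conversely, suppose that \(\dist(f,\Pn)\le\delta\) or
\(\dist(f',\Sn)\le\delta\). Part (ii) of the corresponding lemma gives a
partition \([M]=U\sqcup V\) in which both loads of index \(j\) are less than
\(w_j+\Lambda\), for every \(j<b\). Loads and capacities are multiples of
\(\Lambda\), so both loads are at most \(w_j\). Their sum is \(2w_j\), so both
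equal \(w_j\). The system \eqref{eq:loads} is triangular with nonzero
diagonal, and \eqref{eq:split} follows.

Finally, \(n=\Pi\,(\delta+2)\), where the integer \(\Pi\ge2\) does not depend
on \(\delta\) and is polynomial in \(M\) and \(b\). Choose a fixed integer
\(e\ge2/\varepsilon\) and take \(\delta=\Pi^e\). Then \(n\le\Pi^{e+2}\), so
\(\delta\ge n^{1-\varepsilon}\), and both vectors are computed in polynomial
time.
\end{proof}

\begin{corollary}
Unless \(\mathrm{NP}=\mathrm{coNP}\), neither \(\Pn\) nor \(\Sn\) is
characterized, for all \(n\), by a family of conditions whose violations have
certificates of polynomial size that can be checked in polynomial time.
\end{corollary}

\begin{proof}
Such a family would place an NP-complete problem in coNP.
\end{proof}

The limit shapes show that the exponent in Theorem~\ref{thm:hard} cannot be
raised to one.

\begin{corollary}
\label{cor:easy}
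For every fixed \(\varepsilon>0\), the cases \(f\in\Pn\) and
\(\dist(f,\Pn)>\varepsilon n\) can be distinguished in polynomial time. The
same holds for \(\Sn\).
\end{corollary}

\begin{proof}
Restrict all shapes to the rational points of \((0,1)\). They take values in
\([0,1]\). They are also \(1\)-Lipschitz, as one sees by letting
\(n\to\infty\) in Theorem~\ref{thm:shapes} through multiples of a common
denominator. Hence there is a finite list of piecewise linear functions with
rational data at Hausdorff distance at most \(\varepsilon/4\) from the set of
maxima of two shapes. Accept \(f\) if it is within \(\varepsilon n/2\) of
\((n\Theta(k/n))_k\) for some \(\Theta\) in the list. By
Theorem~\ref{thm:shapes}, this test is correct once
\(C\sqrt n\le\varepsilon n/4\). The finitely many smaller \(n\) are handled by
enumeration. For \(\Sn\), use single shapes.
\end{proof}

\section{Conclusion}

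Every minor-order exponent is given by a max--min formula in the widths and
delays of two permutations. After rescaling, these data reduce to nested
intervals and ordered densities with a common bound, and every such system
occurs. This describes all profiles up to \(O(\sqrt n)\). We have not
determined the best possible error term.

The exact set of profiles encodes partition problems. As a result, no
collection of restrictions on at most \(10^{-5}n\) orders at a time defines
it, and membership is NP-complete. Approximate recognition takes polynomial
time at precision \(\varepsilon n\) and is NP-hard at precision
\(n^{1-\varepsilon}\). Requiring the matrix to be symmetric changes none of
these conclusions.

\begin{thebibliography}{99}

\bibitem{AggarwalSchieberTokuyama}
A.~Aggarwal, B.~Schieber and T.~Tokuyama,
Finding a minimum-weight \(k\)-link path in graphs with the concave Monge
property and applications,
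\emph{Discrete Comput. Geom.} 12 (1994), 263--280.

\bibitem{AlseidiGarloff}
R.~Alseidi and J.~Garloff,
Recognition of matrices which are sign-regular of a given order and a
generalization of oscillatory matrices,
\emph{Oper. Matrices} 15 (2021), 729--742.

\bibitem{BurkardKlinzRudolf}
R.~E. Burkard, B.~Klinz and R.~Rudolf,
Perspectives of Monge properties in optimization,
\emph{Discrete Appl. Math.} 70 (1996), 95--161.

\bibitem{Defant}
C.~Defant, Permutons from Demazure products, arXiv:2505.15630.

\bibitem{FallatJohnson}
S.~M. Fallat and C.~R. Johnson,
\emph{Totally Nonnegative Matrices}, Princeton University Press, 2011.

\bibitem{FallatLiu}
S.~M. Fallat and X.~P. Liu,
A class of oscillatory matrices with exponent \(n-1\),
\emph{Linear Algebra Appl.} 424 (2007), 466--479.

\bibitem{FiedlerMarkham}
M.~Fiedler and T.~L. Markham,
Completing a matrix when certain entries of its inverse are specified,
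\emph{Linear Algebra Appl.} 74 (1986), 225--237.

\bibitem{FordFulkerson}
L.~R. Ford, Jr. and D.~R. Fulkerson,
Constructing maximal dynamic flows from static flows,
\emph{Oper. Res.} 6 (1958), 419--433.

\bibitem{GantmacherKrein}
F.~R. Gantmacher and M.~G. Krein,
\emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical
Systems}, revised edition, AMS Chelsea, 2002.

\bibitem{GareyJohnson}
M.~R. Garey and D.~S. Johnson,
\emph{Computers and Intractability}, W.~H. Freeman, 1979.

\bibitem{Pflueger}
N.~Pflueger,
An extended Demazure product on integer permutations via min-plus matrix
multiplication, arXiv:2206.14227.

\bibitem{Schaefer}
T.~J. Schaefer,
The complexity of satisfiability problems,
in \emph{Proc. 10th ACM Symposium on Theory of Computing}, 1978, 216--226.

\bibitem{Tiskin}
A.~Tiskin,
Fast distance multiplication of unit-Monge matrices,
\emph{Algorithmica} 71 (2015), 859--888.

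\bibitem{Xie}
W.~Xie,
Minor-order exponent profiles of oscillatory matrices, arXiv:2609.05787.

\bibitem{XieSparse}
W.~Xie,
Exponent profiles of oscillatory matrices under matrix and inverse sparsity,
arXiv:2609.35846.

\bibitem{ZaraiMargaliot}
Y.~Zarai and M.~Margaliot,
On the exponent of several classes of oscillatory matrices,
\emph{Linear Algebra Appl.} 608 (2021), 363--386.

\end{thebibliography}

\end{document}
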